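\documentclass[a4paper,12pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath}
\usepackage[DIV=10]{typearea}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of Carlsen's theorem]{A short proof of Carlsen's $*$-isomorphism theorem for Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carlsen proved that, for countable directed graphs, $*$-isomorphism of the Leavitt path algebras over $\Z$, or over any kind subring of $\C$, is equivalent both to isomorphism of the graph groupoids and to diagonal preserving isomorphism of the graph $C^*$-algebras. We give a short proof of the full theorem that invokes no groupoid reconstruction theorem. An element of a graph groupoid is determined by its germ and an edge count, and one computation shows that the germs are preserved in both the algebraic and the $C^*$-algebraic setting.
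\end{abstract}

\maketitle

\section{Introduction}

\emph{Leavitt path algebras} \cite{AA,AMP} and graph $C^*$-algebras can both be realised as algebras of functions on the groupoid $\G_E$ of a directed graph $E$. The functions supported on the unit space form the \emph{diagonal}. Building on work of Johansen and S{\o}rensen \cite{JS}, Carlsen \cite{Car} proved that the $*$-algebra $L_\Z(E)$ determines $\G_E$, even when its diagonal is not specified.

His proof has two parts. The first shows that every projection in $L_\Z(E)$ lies in the diagonal. Steinberg \cite{Ste2} has reduced this part to a few lines, and we use his argument unchanged. The second part turns a diagonal preserving isomorphism into an isomorphism of groupoids. After Steinberg's simplification nearly all the work lies here, and both \cite{Car} and \cite{Ste2} cite a reconstruction theorem for it.

Carlsen extends the isomorphism to the $C^*$-algebras, as in \cite{AT}, and applies \cite[Theorem 5.1]{BCW}. That theorem, later generalised in \cite{CRST}, is proved by constructing an \emph{extended Weyl groupoid}. One defines an equivalence relation on pairs consisting of a normaliser of the diagonal and a point, using homotopy of unitaries to detect isotropy. The quotient is then given a product and a topology, and is identified with $\G_E$. Algebraic reconstruction theorems, also based on normalisers, are found in \cite{BC,BCH,CR,Ste1}. When applied to graphs, those of \cite{CR,Ste1} detect isotropy through the fact that the units of a Laurent polynomial ring over an integral domain are monomials. This fails for continuous functions on the circle.

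We replace the second part by two short propositions. Proposition \ref{pro:count} describes $\G_E$ in terms of the germs of its action on the boundary path space and the set of isolated points with nontrivial isotropy. Proposition \ref{pro:germs} shows that a diagonal preserving isomorphism preserves these two data. The saving comes from asking the algebra only \emph{whether} an isolated point has nontrivial isotropy; the isotropy itself is supplied by counting edges. We therefore need no Weyl groupoid, no description of normalisers or of units, and no homotopies. Since one argument covers both types of algebra, the extension to $C^*$-algebras is not needed either. The outside inputs are the standard groupoid models of the algebras and Stone duality.

The closest earlier work is that of Arklint, Eilers and Ruiz \cite{AER} and of Carlsen and Winger \cite{CW}, who showed that these two data determine $\G_E$. Both papers rely on the extended Weyl groupoid of \cite{BCW} to obtain the data from the algebra. The proof in \cite{AER} modifies the graph to remove the loops without exits. The proof of \cite[Theorem 4.2]{CW} chooses base points in the isolated periodic orbits and defines an isomorphism separately on those orbits and on their complement. On those orbits our edge count is, up to sign, the integer used in \cite{CW}, and our injectivity argument is close to \cite[Lemma 4.4]{CW}. Writing that integer as an edge count on the whole groupoid lets us check multiplicativity and continuity without separating cases. The idea of reading a partial homeomorphism from the support of an element, used in Proposition \ref{pro:germs}, goes back to Kumjian \cite{Kum} and Renault \cite{Ren2}.

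Section \ref{sec:def} fixes notation and states the background that we use. Section \ref{sec:result} contains the theorem and two remarks on the scope of the method, and Section \ref{sec:proof} contains the proof.

\section{Definitions and notation}\label{sec:def}

Everything in this section is standard. Throughout, $S$ is a subring of $\C$ with $1\in S$ and $\overline S=S$.

\subsection{Directed graphs}
Let $E=(E^0,E^1,s,r)$ be a countable directed graph. Consecutive edges $e,f$ of a path satisfy $r(e)=s(f)$, vertices count as paths of length $0$, and $E^*$ is the set of finite paths. A vertex is \emph{regular} if it emits a finite, nonzero number of edges. A \emph{loop} is a finite path $\lambda$ of positive length with $s(\lambda)=r(\lambda)$. It has \emph{no exit} if each of its vertices emits just one edge. We write $\lambda^\infty=\lambda\lambda\cdots$.

The \emph{boundary path space} $\partial E$ consists of the infinite paths and the finite paths ending at a vertex that is not regular. For $\mu\in E^*$, let $Z(\mu)$ be the nonempty set of boundary paths beginning with $\mu$. The sets $Z(\mu)\setminus(Z(\mu e_1)\cup\dots\cup Z(\mu e_n))$, with $n\ge0$ and $s(e_i)=r(\mu)$, form a basis of compact open sets for a Hausdorff topology \cite[Theorems 2.1 and 2.2]{Web}.

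We use \emph{Stone duality} \cite{Sto} in the following form. If $X$ and $Y$ are Hausdorff spaces with bases of compact open sets, then every intersection preserving bijection from the compact open subsets of $X$ to those of $Y$ is given by $K\mapsto h(K)$ for a unique homeomorphism $h:X\to Y$.

\subsection{Graph $C^*$-algebras}
The algebra $C^*(E)$ is universal for mutually orthogonal projections $p_v$ ($v\in E^0$) and partial isometries $s_e$ ($e\in E^1$) with mutually orthogonal ranges, subject to $s_e^*s_e=p_{r(e)}$, $s_es_e^*\le p_{s(e)}$ and, for regular $v$, $p_v=\sum_{s(e)=v}s_es_e^*$. Put $s_v=p_v$ and $s_\mu=s_{\mu_1}\cdots s_{\mu_n}$ for $\mu=\mu_1\cdots\mu_n$. The diagonal $\D(E)$ is the closed span of the projections $s_\mu s_\mu^*$, $\mu\in E^*$.

\subsection{Leavitt path algebras}
The $S$-algebra $L_S(E)$ has generators $v,e,e^*$ ($v\in E^0$, $e\in E^1$). The relations say that the vertices are orthogonal idempotents, that $s(e)er(e)=e$, $r(e)e^*s(e)=e^*$ and $e^*f=\delta_{e,f}r(e)$, and that $v=\sum_{s(e)=v}ee^*$ for regular $v$. Its involution is conjugate linear, fixes $v$ and exchanges $e$ with $e^*$. The diagonal $D_S(E)$ is the $S$-span of the projections $\mu\mu^*$, $\mu\in E^*$. Isomorphisms of $*$-algebras are linear over the coefficient ring.

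\subsection{Graph groupoids}\label{sec:groupoid}
The groupoid of $E$ is
\[
\G_E=\{(\mu z,|\mu|-|\nu|,\nu z):\mu,\nu\in E^*,\ z\in\partial E,\ r(\mu)=r(\nu)=s(z)\},
\]
with $(x,k,y)(y,l,w)=(x,k+l,w)$. We identify $x\in\partial E$ with the unit $(x,0,x)$, so that $(x,k,y)$ has range $x$ and source $y$. The elements with range and source $x$ form the \emph{isotropy group} at $x$.

A \emph{bisection} is a subset on which $r$ and $s$ are injective. Fixing $\mu,\nu$ and varying $z$ gives a bisection $Z(\mu,\nu)$. The groupoid $\G_E$ is Hausdorff and \'etale in the topology for which each $Z(\mu,\nu)$ is open and is mapped homeomorphically onto $Z(\nu)$ by $s$.

An open bisection $U$ defines a homeomorphism $\alpha_U=r\circ(s|_U)^{-1}$ between the open sets $s(U)$ and $r(U)$. For $g\in U$, let $[g]$ be the germ of $\alpha_U$ at $s(g)$; it does not depend on $U$. The set $\Gamma_E=\{[g]:g\in\G_E\}$ is a groupoid under composition of germs, and $g\mapsto[g]$ is a homomorphism. We need no topology on $\Gamma_E$.

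Let $(A_E,D_E)$ denote either $(L_S(E),D_S(E))$ or $(C^*(E),\D(E))$. We use the following identifications.
\begin{itemize}
\item $L_S(E)$ is the algebra of locally constant, compactly supported functions $\G_E\to S$, with $\mu\nu^*=1_{Z(\mu,\nu)}$, and $D_S(E)$ consists of those supported in $\partial E$ \cite[Example 3.2]{CS}.
\item $C^*(E)$ is the reduced $C^*$-algebra of $\G_E$, and $\D(E)=C_0(\partial E)$ \cite[Proposition 2.2 and the paragraph before it]{BCW}. The inclusion $C_c(\G_E)\subseteq C_0(\G_E)$ extends to a continuous linear injection of this $C^*$-algebra into $C_0(\G_E)$, under which the formulas \eqref{eq:conv} below remain valid \cite[Proposition II.4.2]{Ren1}.
\end{itemize}
In both cases, then, $A_E$ is an algebra of continuous functions on $\G_E$ that contains $1_U$ for every compact open bisection $U$, and
\begin{equation}\label{eq:conv}\tag{a}
(ab)(g)=\sum_{s(\eta)=s(g)}a(g\eta^{-1})b(\eta),\qquad a^*(g)=\overline{a(g^{-1})}.
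\end{equation}
In particular, $(da)(g)=d(r(g))a(g)$ and $(ad)(g)=a(g)d(s(g))$ for $d\in D_E$. The idempotents of $D_E$ are the functions $1_K$ with $K\subseteq\partial E$ compact and open.

\section{The main result}\label{sec:result}

Following \cite{Car}, call a subring $R\subseteq\C$ with $1\in R=\overline R$ \emph{kind} if every solution in $R$ of $t_0=|t_0|^2+\dots+|t_n|^2$ has $t_1=\dots=t_n=0$. The ring $\Z$ is kind, since $t\le t^2$ for every integer $t$. Here is \cite[Theorem 1]{Car}.

\begin{theorem}[Carlsen]\label{theorem}
Let $R$ and $S$ be conjugation invariant subrings of $\C$ containing $1$, with $R$ kind. For countable directed graphs $E$ and $F$, these conditions are equivalent.
\begin{enumerate}
\item[(1)] $L_R(E)\cong L_R(F)$ as $*$-algebras.
\item[(2)] Some $*$-algebra isomorphism $L_S(E)\to L_S(F)$ carries $D_S(E)$ onto $D_S(F)$.
\item[(3)] Some $*$-isomorphism $C^*(E)\to C^*(F)$ carries $\D(E)$ onto $\D(F)$.
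\item[(4)] $\G_E\cong\G_F$ as topological groupoids.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $T\ne0$ be a commutative unital ring whose only idempotents are $0$ and $1$, and give it the discrete topology. Apart from the involution, the description of $L_S(E)$ in Section \ref{sec:groupoid} holds with $T$ in place of $S$, and the proofs of Proposition \ref{pro:germs} and Corollary \ref{cor} use nothing else about $S$. Hence (4) holds whenever a ring isomorphism $L_T(E)\to L_T(F)$ carries $D_T(E)$ onto $D_T(F)$. In \cite[Theorem 6.1]{Ste1} (see \cite[Remark 3]{Car}) this is obtained under the further assumption that $T$ is reduced or that every loop in $E$ has an exit.
\end{remark}

\begin{remark}
The groupoid isomorphism that we construct depends on a choice of one edge in each loop without exit, and we make no claim that it respects gradings. The longer arguments of \cite{CR,CRST,Ste1} also give graded results, and apply to groupoids that do not come from graphs.
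\end{remark}

\section{Proof of the main result}\label{sec:proof}

Let $P_E$ be the set of isolated points of $\partial E$ with nontrivial isotropy group. We first identify this set.

Suppose $(x,k,x)=(\mu z,|\mu|-|\nu|,\nu z)$ with $k>0$. Then $\mu=\nu\lambda$ for a loop $\lambda$. The only boundary path $w$ with $\lambda w=w$ is $\lambda^\infty$, so
\begin{equation}\label{eq:fix}\tag{b}
(x,k,x)\in Z(\nu\lambda,\nu),\quad\text{and $x=\nu\lambda^\infty$ is the only fixed point of $\alpha_{Z(\nu\lambda,\nu)}$.}
\end{equation}
If $\lambda$ has no exit, then $Z(\nu)=\{\nu\lambda^\infty\}$. If it has an exit, then each of the sets $Z(\nu\lambda^n)$, which form a neighbourhood base at $\nu\lambda^\infty$, also contains a path that takes the exit. Thus $\nu\lambda^\infty$ is isolated exactly when $\lambda$ has no exit, and $P_E$ consists of the paths $\nu\lambda^\infty$ with $\lambda$ a loop without exit.

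\begin{proposition}\label{pro:count}
There is a locally constant homomorphism $c_E:\G_E\to\Z$ such that $g\mapsto([g],c_E(g))$ is a bijection from $\G_E$ onto
\[
\{(\gamma,n)\in\Gamma_E\times\Z: n=0\text{ or }s(\gamma)\in P_E\}.
\]
\end{proposition}

\begin{proof}
A path that meets a loop without exit must follow it from then on. So the edge sets of two such loops are equal or disjoint. Mark one edge in each of these sets. Let $m(\mu)$ be the number of occurrences of marked edges in $\mu$, and put
\[
c_E(\mu z,|\mu|-|\nu|,\nu z)=m(\mu)-m(\nu).
\]
Two presentations of the same element differ by appending one path to both $\mu$ and $\nu$, so $c_E$ is well defined. It is constant on each $Z(\mu,\nu)$. It is a homomorphism because, after appending such a path if necessary, any composable pair lies in some $Z(\mu,\nu)\times Z(\nu,\rho)$.

We determine the image. If $g=(\mu z,|\mu|-|\nu|,\nu z)$ and $c_E(g)\ne0$, then $\mu$ or $\nu$ contains a marked edge. Hence $z$ runs around a loop without exit, and $s(g)\in P_E$. Conversely, suppose $x=s(g)\in P_E$, and write $x=\nu\lambda^\infty$, where $\lambda$ goes exactly once around a loop without exit. The element $t=(x,|\lambda|,x)$ has $c_E(t)=1$, and its germ is trivial because $x$ is isolated. So the elements $gt^n$, $n\in\Z$, all have germ $[g]$, and $c_E$ takes every integer value on them. The image is therefore as stated.

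Suppose that distinct elements $g,g'$ have the same image. Then they have the same source and range. After exchanging them if necessary, $g^{-1}g'=(x,k,x)$ with $k>0$, and this element has trivial germ. In \eqref{eq:fix}, the point $x$ is thus the only fixed point of a map that is the identity near $x$. Hence $x$ is isolated and $\lambda$ has no exit. This gives the contradiction $0=c_E(g^{-1}g')=m(\lambda)>0$.
\end{proof}

In the next two statements, $(A_E,D_E)$ and $(A_F,D_F)$ are either both the Leavitt path algebras over $S$ or both the graph $C^*$-algebras, with their diagonals.

\begin{proposition}\label{pro:germs}
Let $\pi:A_E\to A_F$ be a ring isomorphism with $\pi(D_E)=D_F$. Then there is a homeomorphism $h:\partial E\to\partial F$ with $h(P_E)=P_F$ and $h\Gamma_Eh^{-1}=\Gamma_F$.
\end{proposition}

\begin{proof}
The map $\pi$ restricts to a multiplicative bijection between the idempotents of the diagonals. By Stone duality there is a homeomorphism $h$ with $\pi(1_K)=1_{h(K)}$ for all compact open $K\subseteq\partial E$.

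Let $x$ be isolated. For $a\in A_E$, the function $1_{\{x\}}a1_{\{x\}}$ agrees with $a$ on the isotropy group at $x$ and vanishes elsewhere. Since every element of $\G_E$ lies in a compact open bisection, it follows that $x\in P_E$ if and only if $1_{\{x\}}A_E1_{\{x\}}\not\subseteq D_E$. The same criterion holds for $F$, so $h(P_E)=P_F$.

Now let $g\in\G_E$. Choose a compact open bisection $U\ni g$, and put $u=\pi(1_U)$. Then $\pi(1_{U^{-1}})u=1_{h(s(U))}$. Evaluating this at the unit $h(s(g))$ by \eqref{eq:conv}, we find an $\eta\in\G_F$ with $s(\eta)=h(s(g))$ and $u(\eta)\ne0$. As $u$ is continuous, there is an open bisection $V\ni\eta$ on which $u$ has no zeros and for which $s(V)\subseteq h(s(U))$.

Let $\zeta\in V$, and write $s(\zeta)=h(x)$. For each compact open $K$ with $x\in K\subseteq s(U)$, we have $1_U1_K=1_{\alpha_U(K)}1_U$. Applying $\pi$ and evaluating at $\zeta$ gives
\[
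u(\zeta)=1_{h(\alpha_U(K))}(r(\zeta))\,u(\zeta),
\]
so $r(\zeta)\in h(\alpha_U(K))$. These sets $K$ intersect in $\{x\}$, and therefore $r(\zeta)=h(\alpha_U(x))$. Thus $\alpha_V=h\alpha_Uh^{-1}$ on $s(V)$, and $h[g]h^{-1}=[\eta]\in\Gamma_F$. This proves $h\Gamma_Eh^{-1}\subseteq\Gamma_F$. The same argument for $\pi^{-1}$ gives the reverse inclusion.
\end{proof}

\begin{corollary}\label{cor}
If a ring isomorphism $A_E\to A_F$ carries $D_E$ onto $D_F$, then $\G_E\cong\G_F$ as topological groupoids.
\end{corollary}

\begin{proof}
Take $h$ from Proposition \ref{pro:germs}. By Proposition \ref{pro:count}, the equations
\begin{equation}\label{eq:Phi}\tag{c}
[\Phi(g)]=h[g]h^{-1},\qquad c_F(\Phi(g))=c_E(g)
\end{equation}
define a bijection $\Phi:\G_E\to\G_F$. The first equation gives $s\circ\Phi=h\circ s$ and $r\circ\Phi=h\circ r$. For composable $g,g'$, the elements $\Phi(gg')$ and $\Phi(g)\Phi(g')$ have the same germ and the same value of $c_F$, so they are equal. Hence $\Phi$ is an isomorphism of groupoids.

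Given $g$, choose open bisections $U\ni g$ and $V\ni\Phi(g)$ on which $c_E$ and $c_F$, respectively, are constant. The maps $h\alpha_Uh^{-1}$ and $\alpha_V$ are defined and equal on an open neighbourhood $W$ of $h(s(g))$. If $g'\in U$ and $h(s(g'))\in W$, then the element of $V$ with source $h(s(g'))$ satisfies the equations \eqref{eq:Phi} that define $\Phi(g')$. So $\Phi=(s|_V)^{-1}\circ h\circ s$ near $g$, and $\Phi$ is continuous. By symmetry, so is $\Phi^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem}]
Corollary \ref{cor} gives both $(2)\implies(4)$ and $(3)\implies(4)$.

$(1)\implies(4)$: We use Steinberg's argument from \cite[Theorem 2]{Ste2}. Let $p$ be a projection in $L_R(E)$ or $L_R(F)$. Evaluating $p=p^*p$ at a unit $x$ gives the finite sum
\[
p(x)=|p(x)|^2+\sum_{s(g)=x,\ g\ne x}|p(g)|^2.
\]
Since $R$ is kind, $p$ vanishes off the units, and so lies in the diagonal. Each diagonal is spanned over $R$ by projections. Hence any $*$-algebra isomorphism $L_R(E)\to L_R(F)$ carries $D_R(E)$ onto $D_R(F)$, and Corollary \ref{cor} applies with $S=R$.

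$(4)\implies(1),(2),(3)$: Let $\Phi:\G_E\to\G_F$ be an isomorphism of topological groupoids. By \eqref{eq:conv}, the map $a\mapsto a\circ\Phi^{-1}$ is a $*$-isomorphism $C_c(\G_E)\to C_c(\G_F)$, and it carries $C_c(\partial E)$ onto $C_c(\partial F)$. Restricting it to the locally constant functions with values in $R$ or $S$ gives (1) and (2). It preserves the reduced norm, because $\Phi$ identifies the regular representation on $\ell^2(s^{-1}(x))$ with that on $\ell^2(s^{-1}(\Phi(x)))$ for each $x\in\partial E$. Passing to completions gives (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} G. Abrams and G. Aranda Pino, \emph{The Leavitt path algebra of a graph}, J. Algebra \textbf{293} (2005), 319--334.

\bibitem{AT} G. Abrams and M. Tomforde, \emph{Isomorphism and Morita equivalence of graph algebras}, Trans. Amer. Math. Soc. \textbf{363} (2011), 3733--3767.

\bibitem{AMP} P. Ara, M.A. Moreno and E. Pardo, \emph{Nonstable $K$-theory for graph algebras}, Algebr. Represent. Theory \textbf{10} (2007), 157--178.

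\bibitem{AER} S.E. Arklint, S. Eilers and E. Ruiz, \emph{A dynamical characterization of diagonal-preserving $*$-isomorphisms of graph $C^*$-algebras}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 2401--2421.

\bibitem{BC} T. Bice and L.O. Clark, \emph{Reconstructing \'etale groupoids from semigroups}, arXiv:2002.02108.

\bibitem{BCH} J.H. Brown, L.O. Clark and A. an Huef, \emph{Diagonal-preserving ring $*$-isomorphisms of Leavitt path algebras}, arXiv:1510.05309.

\bibitem{BCW} N. Brownlowe, T.M. Carlsen and M.F. Whittaker, \emph{Graph algebras and orbit equivalence}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 389--417.

\bibitem{Car} T.M. Carlsen, \emph{$*$-isomorphism of Leavitt path algebras over $\Z$}, Adv. Math. \textbf{324} (2018), 326--335.

\bibitem{CR} T.M. Carlsen and J. Rout, \emph{Diagonal-preserving graded isomorphisms of Steinberg algebras}, Commun. Contemp. Math. \textbf{20} (2018), 1750064.

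\bibitem{CRST} T.M. Carlsen, E. Ruiz, A. Sims and M. Tomforde, \emph{Reconstruction of groupoids and $C^*$-rigidity of dynamical systems}, Adv. Math. \textbf{390} (2021), 107923.

\bibitem{CW} T.M. Carlsen and M.L. Winger, \emph{Orbit equivalence of graphs and isomorphism of graph groupoids}, Math. Scand. \textbf{123} (2018), 239--248; arXiv:1610.09942.

\bibitem{CS} L.O. Clark and A. Sims, \emph{Equivalent groupoids have Morita equivalent Steinberg algebras}, J. Pure Appl. Algebra \textbf{219} (2015), 2062--2075.

\bibitem{JS} R. Johansen and A.P.W. S{\o}rensen, \emph{The Cuntz splice does not preserve $*$-isomorphism of Leavitt path algebras over $\Z$}, J. Pure Appl. Algebra \textbf{220} (2016), 3966--3983.

\bibitem{Kum} A. Kumjian, \emph{On $C^*$-diagonals}, Canad. J. Math. \textbf{38} (1986), 969--1008.

\bibitem{Ren1} J. Renault, \emph{A groupoid approach to $C^*$-algebras}, Lecture Notes in Math. \textbf{793}, Springer, Berlin, 1980.

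\bibitem{Ren2} J. Renault, \emph{Cartan subalgebras in $C^*$-algebras}, Irish Math. Soc. Bull. \textbf{61} (2008), 29--63.

\bibitem{Ste1} B. Steinberg, \emph{Diagonal-preserving isomorphisms of \'etale groupoid algebras}, J. Algebra \textbf{518} (2019), 412--439.

\bibitem{Ste2} B. Steinberg, \emph{A note on projections in \'etale groupoid algebras and diagonal preserving homomorphisms}, arXiv:2311.05694.

\bibitem{Sto} M.H. Stone, \emph{Applications of the theory of Boolean rings to general topology}, Trans. Amer. Math. Soc. \textbf{41} (1937), 375--481.

\bibitem{Web} S. Webster, \emph{The path space of a directed graph}, Proc. Amer. Math. Soc. \textbf{142} (2014), 213--225.

\end{thebibliography}

\end{document}
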